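\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\hi}{\mathsf{hi}}

\title{Testing order patterns of length three on the grid: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A function $f\colon[n]^2\to\R$ is $\pi$-free, for a permutation
$\pi\in\mathcal S_3$, if no chain of three grid points carries values ordered as
in $\pi$. Chandramouleeswaran, Newman, Pelleg, and Varma showed that
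$\pi$-freeness can be tested with one-sided error and $O(n^{4/5+o(1)})$ queries
for every such $\pi$. Their proof uses a higher-dimensional Marcus--Tardos
theorem, monotonicity testers for partial functions, an enumeration of geometric
configurations, and recursion.

We give a short, self-contained proof that needs none of these. It rests on one
sampling lemma and one observation about three cells on a diagonal, and it yields
$O(\eps^{-2}n^{4/5}\log^4 n)$ queries for distance parameter $\eps$. The sampling
lemma alone gives their nonadaptive polylogarithmic tester for monotone patterns.
A small change to our tester lowers the exponent from $4/5$ to $2/3$. Lastly, we
derive their adaptive and nonadaptive lower bounds from a single construction.
\end{abstract}

\section{Introduction}

Whether a numerical dataset avoids a given order pattern is a basic question in
combinatorics and algorithms. In property testing, one tries to answer it
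approximately after reading a small part of the data. This has been studied at
length for sequences, and more recently for functions on grids.

For $x,y\in[n]^2$, write $x\preceq y$ if $x$ is at most $y$ in both coordinates,
and $x\prec y$ if also $x\ne y$. Let $\pi\in\mathcal S_3$. A
\emph{$\pi$-appearance} in $f\colon[n]^2\to\R$ is a chain
$x_1\prec x_2\prec x_3$ such that $f(x_i)<f(x_j)$ whenever $\pi(i)<\pi(j)$. Its
three points are its \emph{legs}. The function is \emph{$\pi$-free} if it has no
$\pi$-appearance, and \emph{$\eps$-far} from $\pi$-free if it differs from every
$\pi$-free function in at least $\eps n^2$ points. A \emph{one-sided error
$\eps$-tester} queries values of $f$, always accepts when $f$ is $\pi$-free, and
rejects with probability at least $2/3$ when $f$ is $\eps$-far. It is
\emph{nonadaptive} if it chooses all queries before seeing any answer.

Chandramouleeswaran, Newman, Pelleg, and Varma~\cite[Theorem~1.4]{CNPV25} proved
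that, for constant $\eps$, every $\pi\in\mathcal S_3$ has such a tester with
$O(n^{4/5+o(1)})$ queries. The purpose of this paper is to prove their theorem
simply.

\subsection{Our results}

Throughout, $n\ge2$ and $\eps\in(0,1)$. The main result is their theorem, with
the factor $n^{o(1)}$ replaced by a power of $\log n$.

\begin{theorem}\label{thm:main}
For every $\pi\in\mathcal S_3$, $\pi$-freeness of functions
$f\colon[n]^2\to\R$ has a one-sided error $\eps$-tester that makes
$O(\eps^{-2}n^{4/5}\log^4 n)$ queries.
\end{theorem}

\paragraph{Monotone patterns.}
For monotone $\pi$ we obtain the much stronger bound
of~\cite[Theorem~1.2]{CNPV25}, in one paragraph from the sampling lemma.

\begin{theorem}\label{thm:mon}
For $\pi\in\{(1,2,3),(3,2,1)\}$, there is a nonadaptive one-sided error
$\eps$-tester for $\pi$-freeness on $[n]^2$ that makes $O(\eps^{-2}\log^4 n)$
queries.
\end{theorem}

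\paragraph{A smaller exponent.}
The simpler argument also leads to a better bound, which to our knowledge is new.

\begin{theorem}\label{thm:better}
The query complexity in Theorem~\ref{thm:main} can be reduced to
$O(\eps^{-2}n^{2/3}\log^7 n)$.
\end{theorem}

\paragraph{Lower bounds.}
For completeness we also prove the two lower
bounds~\cite[Theorems~1.1 and~1.3]{CNPV25}.

\begin{theorem}\label{thm:lb}
For $\eps\le1/17$, a one-sided error $\eps$-tester for $(1,3,2)$-freeness on
$[n]^2$ needs $\Omega(\sqrt n)$ queries, and $\Omega(n)$ queries if it is
nonadaptive.
\end{theorem}

\subsection{Related work}

Newman, Rabinovich, Rajendraprasad, and Sohler~\cite{NRRS19} began the study of
pattern freeness testing on the line. Among other results, they gave an adaptive
polylogarithmic tester for $(1,3,2)$, later improved by Zhang~\cite{Zha20}.
Ben-Eliezer and Canonne~\cite{BC18} studied nonadaptive testers, and Newman and
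Varma~\cite{NV24} tested every fixed pattern with $n^{o(1)}$ queries.
Chandramouleeswaran, Mishra, and Varma~\cite{CMV26} bound the complexity on the
line in terms of the number of distinct values. For the grid, we know of no proof
of the $n^{4/5+o(1)}$ bound other than the one in~\cite{CNPV25}.

We use no outside result, but several ideas are borrowed. From~\cite{CNPV25},
which builds on~\cite{NV24}, we take the plan of cutting the domain into cells
and the range into layers, and of running a birthday argument in one layer.
Lemma~\ref{lem:extend} and its construction are theirs too. Dyadic decompositions
are standard in monotonicity testing; see, e.g.,~\cite{BGJRW12}.
Lemma~\ref{lem:bracket} does the job of the median argument and the ``deserted''
elements of~\cite{NRRS19}, and its proof is the symmetry argument behind the
sampling lemma of G\"artner and Welzl~\cite{GW01}. Lemma~\ref{lem:region} is an
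elementary relative of the extremal bounds for forbidden
submatrices~\cite{FH92,MT04}. Section~\ref{sec:improve} uses random splitters as
in samplesort~\cite{FM70}, and a search that resembles the binary searches
of~\cite{NRRS19,Zha20}.

\subsection{Technical ideas}

A function that is far from $\pi$-free has many disjoint appearances $(p,q,r)$.
The analysis in~\cite{CNPV25} sorts them by the relative position of the cells
and layers containing their legs. Ours never asks how the legs are positioned.

\paragraph{Replacing legs.}
Fix a small random sample in every dyadic box. For almost every point, each box
containing it has a sampled value at most as large and a sampled value at least
as large. The points below or above $q$ are covered by $O(\log^2n)$ boxes. So
once we hold $q$, a few queries produce a substitute for $p$ and, if the pattern
is monotone, a substitute for $r$.

\paragraph{Testing $(1,3,2)$-freeness.}
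Here $f(p)<f(r)<f(q)$, and a substitute for $r$ must stay below $f(q)$. Cut the
range into $O(m)$ layers. If $f(r)$ and $f(q)$ lie in different layers, a sample
$O(m)$ times larger contains a substitute for $r$ in the layer of $f(r)$.

If they lie in the same layer, we look for $q$ and $r$ themselves. Cut the grid
into $m\times m$ cells. Suppose that two cells on a diagonal both have sampled
values below and above a layer. Then any point of that layer further along the
diagonal completes a $(1,3,2)$-appearance. This confines the layer to $O(m)$
cells, which hold $O(n^2/m)$ points. There the birthday paradox finds a pair
$(q,r)$ with about $n/\sqrt m$ samples. It is a pair rather than a triple because
$p$ can always be replaced. The total cost is about $m^2+n/\sqrt m$, which is
about $n^{4/5}$ for $m=n^{2/5}$.

\subsection{Conclusions and open directions}

Up to logarithmic factors, the adaptive one-sided complexity of testing
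$(1,3,2)$-freeness on $[n]^2$ now lies between $n^{1/2}$ and $n^{2/3}$. We leave
the right exponent open. We do not address longer patterns, or the
erasure-resilient monotonicity testers of~\cite{CNPV25}, which our proof does not
need.

\subsection{Organization}

Section~\ref{sec:prelim} proves the two general lemmas. Section~\ref{sec:123}
treats $(1,2,3)$, and Sections~\ref{sec:cells} and~\ref{sec:tester} treat
$(1,3,2)$. This completes Theorem~\ref{thm:main}. The improved exponent
(Section~\ref{sec:improve}) and the lower bounds (Section~\ref{sec:lb}) are not
used in its proof.

\section{Preliminaries}\label{sec:prelim}

Negating $f$ and reversing both coordinates of the grid turn every pattern in
$\mathcal S_3$ into $(1,2,3)$ or $(1,3,2)$, so we assume that $\pi$ is one of
these two. Our testers reject exactly when the queried points contain a
$\pi$-appearance. Hence they have one-sided error, and it suffices to analyze
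them on $\eps$-far functions. Set
\[
  \ell=\lceil\log_2n\rceil+1,\qquad K=\lceil 24\ell^2/\eps\rceil .
\]

\subsection{Deletion and Hamming distances}

\begin{lemma}\label{lem:extend}
If $D\subseteq[n]^2$ contains no $\pi$-appearance of $f$, then some $\pi$-free
function agrees with $f$ on $D$. Consequently, if $f$ is $\eps$-far from
$\pi$-free, it has a family $M$ of at least $\eps n^2/3$ pairwise disjoint
$\pi$-appearances.
\end{lemma}

\begin{proof}
Let $T=\max f$. Put $g=f$ on $D$, and for $x\notin D$ put
\[
  g(x)=\min\bigl(\{T\}\cup\{f(y): y\in D,\ y\prec x\}\bigr).
\]
Then $g(x)\le g(z)$ whenever $x\notin D$ and $z\prec x$. Suppose that $(p,q,r)$
is a $\pi$-appearance in $g$. Since $g(p)$ is smaller than $g(q)$ and $g(r)$,
both $q$ and $r$ lie in $D$, and so $p\notin D$. As $g(p)<g(q)\le T$, we have
$g(p)=f(y)$ for some $y\in D$ with $y\prec p$. Then $(y,q,r)$ is an appearance of
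$f$ inside $D$, a contradiction.

For the second statement, take a maximal family $M$ of disjoint appearances and
let $D$ be the set of points that it does not use. Changing at most $3|M|$ values
makes $f$ $\pi$-free.
\end{proof}

When $f$ is $\eps$-far, we fix such a family $M$.

\subsection{Sampling dyadic boxes}

For $0\le j<\ell$, the \emph{dyadic intervals of level $j$} are the nonempty sets
$[n]\cap(a2^j,(a+1)2^j]$ with $a$ an integer. A \emph{box} is a product of two
dyadic intervals, of any levels. Each point lies in at most $\ell^2$ boxes, so
$\sum_B|B|\le\ell^2n^2$. By binary expansion, every prefix and every suffix of
$[n]$ is a union of at most $\ell$ dyadic intervals. Thus, for every point $q$,
each of the sets $\{x:x\preceq q\}$ and $\{x:x\succeq q\}$ is a union of at most
$\ell^2$ boxes. Fix these two covers for every $q$.

A \emph{$t$-sample} $S$ consists of a list $S_B$ of $t$ independent uniform
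points of $B$, for every box $B$. Drawing $S$ costs no queries. To \emph{probe
$q$ with $S$} is to query $q$ and the lists $S_B$ of all boxes in the two covers
of $q$. This costs $O(\ell^2t)$ queries.

\begin{definition}
Let $\cJ$ be a partition of $\R$ into intervals, called \emph{layers}. A point
$x$ is \emph{bracketed by $(S,\cJ)$} if for every box $B\ni x$ there are
$y,z\in S_B$ with $f(y)\le f(x)\le f(z)$ and all three values in one layer. When
$\cJ=\{\R\}$, we say that $x$ is \emph{bracketed by $S$}.
\end{definition}

Applying the definition to a box of the cover that contains $x$ gives the
following.

\begin{observation}\label{obs:probe}
If $x\preceq q$ is bracketed by $(S,\cJ)$, then probing $q$ with $S$ queries
points $y,z\preceq q$ with $f(y)\le f(x)\le f(z)$ and all three values in one
layer. The same holds with $\succeq$ in place of $\preceq$.
\end{observation}

\begin{lemma}\label{lem:bracket}
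Fix a partition $\cJ$ with at most $k$ layers, and let $S$ be a $kK$-sample. The
expected number of points not bracketed by $(S,\cJ)$ is at most $\eps n^2/12$.
\end{lemma}

\begin{proof}
Fix a box $B$ and let $x$ be an independent uniform point of $B$. Together, $x$
and $S_B$ form $kK+1$ independent uniform points of $B$. If the condition for $B$
fails at $x$, then $f(x)$ is the strict minimum or the strict maximum of those
among the $kK+1$ values that lie in its layer. At most $2k$ of the $kK+1$ entries
can have this property. By symmetry, $x$ has it with probability at most
$2k/(kK+1)\le2/K$. Summing over the boxes, the expected number of unbracketed
points is at most $(2/K)\sum_B|B|\le 2\ell^2n^2/K\le\eps n^2/12$.
\end{proof}

\section{Testing \texorpdfstring{$(1,2,3)$}{(1,2,3)}-freeness}\label{sec:123}

\begin{proof}[Proof of Theorem~\ref{thm:mon}]
In one round, draw a $K$-sample $S$ and probe a uniformly random point with $S$.
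Suppose that this point is the middle leg $q$ of some $(p,q,r)\in M$ whose legs
are all bracketed by $S$. By Observation~\ref{obs:probe}, we query points
$p'\preceq q\preceq r'$ with
\[
  f(p')\le f(p)<f(q)<f(r)\le f(r').
\]
These points have distinct values, so they are distinct and form a
$(1,2,3)$-appearance. The triples in $M$ are disjoint, so by
Lemma~\ref{lem:bracket} with $k=1$ the expected number of such triples is at
least $\eps n^2/3-\eps n^2/12=\eps n^2/4$. A round therefore succeeds with
probability at least $\eps/4$, and $\lceil5/\eps\rceil$ independent rounds
suffice. They are nonadaptive and make $O(\ell^2K/\eps)=O(\eps^{-2}\log^4n)$
queries.
\end{proof}

\section{Testing \texorpdfstring{$(1,3,2)$}{(1,3,2)}-freeness}\label{sec:132}

In this section, an appearance is a chain $p\prec q\prec r$ with
$f(p)<f(r)<f(q)$.

\subsection{Cells, layers and regions}\label{sec:cells}

Let $w\le n$ be a power of two and let $m=\lceil n/w\rceil$, so that $mw\le2n$. A
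\emph{cell} is a product of two dyadic intervals of level $\log_2w$. The cells
form an $m\times m$ array, which splits into $2m-1$ \emph{diagonals}
$(i,j),(i+1,j+1),\dots$\,. On a diagonal, every point of a cell precedes every
point of every later cell.

Let $S$ be a $K$-sample. The \emph{extremes} $\lo(C)$ and $\hi(C)$ of a cell $C$
are the least and the greatest value of $f$ on $S_C$. Sort the $2m^2$ extremes,
with multiplicity, and call those in positions $m,2m,\dots,2m^2$
\emph{thresholds}. Let $\cJ$ consist of the thresholds, as one-point layers, and
the open intervals into which they cut $\R$, called \emph{open layers}. There are
at most $k:=4m+1$ layers, and each open layer contains fewer than $m$ extremes.

A cell $C$ \emph{spans} an open layer $J$ if $\lo(C)<v<\hi(C)$ for all $v\in J$.
The \emph{region} $U_J$ is the union of
\begin{itemize}
\item the cells that have an extreme in $J$, and
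\item on each diagonal, the first two cells that span $J$ (all of them, if there
are fewer).
\end{itemize}
It consists of at most $m+2(2m-1)$ cells, so $|U_J|\le u:=5mw^2$.

\begin{lemma}\label{lem:region}
Let $x$ be bracketed by $S$, with $f(x)$ in an open layer $J$. If $x\notin U_J$,
then $x$ forms an appearance with two points from the lists of the cells.
\end{lemma}

\begin{proof}
Let $C$ be the cell containing $x$. We have $\lo(C)\le f(x)\le\hi(C)$, and
neither extreme lies in the interval $J$, so $C$ spans $J$. Since $C$ is not part
of $U_J$, two earlier cells on its diagonal span $J$, say $C_1$ and then $C_2$.
Take $y\in S_{C_1}$ with $f(y)=\lo(C_1)$ and $z\in S_{C_2}$ with $f(z)=\hi(C_2)$.
Then $y\prec z\prec x$ and $f(y)<f(x)<f(z)$.
\end{proof}

\subsection{An \texorpdfstring{$\widetilde O(n^{4/5})$}{O(n\^{}(4/5))} tester}
\label{sec:tester}

One round of the tester is as follows.
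\begin{enumerate}
\item Draw a $K$-sample $S$ and query $S_C$ for every cell $C$. Compute $\cJ$ and
the regions $U_J$.
\item Draw an independent $kK$-sample $S'$, and probe a uniformly random point of
$[n]^2$ with $S'$.
\item Choose an open layer $J$ uniformly at random. Select each point of $U_J$
independently with probability $1/\sqrt u$, and probe every selected point with
$S$.
\end{enumerate}
Call a triple in $M$ \emph{good} if each of its legs is bracketed both by $S$ and
by $(S',\cJ)$. Let $G$ be the number of good triples.

\begin{lemma}\label{lem:round}
Given $S$, $\cJ$ and $S'$, the round finds an appearance with probability at
least $G/(n^2+2ku)$.
\end{lemma}

\begin{proof}
Let $(p,q,r)$ be good. By Observation~\ref{obs:probe}, probing $q$ with either
sample queries a point $p'\preceq q$ with $f(p')\le f(p)$. If $f(q)$ and $f(r)$
share a layer, that layer is open, because the two values differ. So there are
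three cases.
\begin{enumerate}
\item[(a)] \emph{$f(q)$ and $f(r)$ lie in different layers.} Probing $q$ with
$S'$ also queries a point $r'\succeq q$ with $f(r')\ge f(r)$ and $f(r')$ in the
layer of $f(r)$. That whole layer is below $f(q)$, so $f(p')<f(r')<f(q)$. The
round succeeds if Step~2 picks $q$.
\item[(b)] \emph{They lie in one open layer $J$, and $q$ or $r$ is outside
$U_J$.} By Lemma~\ref{lem:region}, the round succeeds if Step~2 picks that point.
\item[(c)] \emph{They lie in one open layer $J$, and $q,r\in U_J$.} The round
succeeds if Step~3 chooses $J$ and selects both $q$ and $r$, since then
$(p',q,r)$ is a queried appearance.
\end{enumerate}
Let $G_1$ count the good triples of types (a) and (b), and $G_2$ those of
type~(c). The triples are disjoint, so Step~2 succeeds with probability at least
$G_1/n^2$.

Let $c_J$ count the triples of type (c) with layer $J$, and note that
$c_J\le|U_J|\le u$. If Step~3 chooses $J$, it selects each of their pairs
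$\{q,r\}$ with probability $1/u$, independently. It thus succeeds with
probability at least $1-e^{-c_J/u}\ge c_J/(2u)$. Averaging over the at most $k$
open layers gives at least $G_2/(2ku)$. Finally,
\[
  \max\Bigl\{\frac{G_1}{n^2},\frac{G_2}{2ku}\Bigr\}
  \ge\frac{G_1+G_2}{n^2+2ku}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:mon} covers $(1,2,3)$, so let $\pi=(1,3,2)$. Apply
Lemma~\ref{lem:bracket} to $S$ with the partition $\{\R\}$, and to $S'$ with the
partition $\cJ$, which is independent of $S'$. This gives
\[
  \E[G]\ge\eps n^2/3-2\cdot\eps n^2/12=\eps n^2/6 .
\]
Since $ku\le25m^2w^2\le100n^2$, Lemma~\ref{lem:round} shows that a round succeeds
with probability $\Omega(\eps)$. Hence $O(1/\eps)$ independent rounds find an
appearance with probability at least $5/6$.

Let $w$ be the largest power of two that is at most $n^{3/5}$. Then
$m=O(n^{2/5})$ and $u=O(n^{8/5})$. On every input, the expected number of queries
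in a round is
\[
  O\bigl(m^2K+\ell^2kK+\ell^2K\sqrt u\,\bigr)=O(\ell^2Kn^{4/5}),
\]
so the expected total is $O(\eps^{-2}n^{4/5}\log^4n)$. Stop the tester if it
reaches six times this bound. By Markov's inequality, this costs at most $1/6$ in
success probability.
\end{proof}

\subsection{Improving the query complexity to
\texorpdfstring{$\widetilde O(n^{2/3})$}{O(n\^{}(2/3))}}\label{sec:improve}

Step~1 visits all $m^2$ cells, although a round uses at most two regions. We now
compute only those regions, by searching from coarse squares to fine ones.

\begin{proof}[Proof of Theorem~\ref{thm:better}]
Again it suffices to treat $(1,3,2)$. Let $w$ be the largest power of two that is
at most $n^{1/3}$, and let $m=\lceil n/w\rceil=O(n^{2/3})$. For
$\log_2w\le j<\ell$, a \emph{square of level $j$} is a product of two dyadic
intervals of level $j$. Squares of different levels count as different. The
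squares form a tree with root $[n]^2$, with at most four children per node and
with the cells as leaves. There are $N\le\ell m^2$ squares, and each level has
fewer than $2m$ diagonals. Extremes and spanning are defined as for cells.

\emph{Layers.} In Step~1, draw $S$, choose $m$ squares independently and
uniformly, query their lists, and use their $2m$ extremes as the thresholds.
There are again at most $k=4m+1$ layers. Let $A$ be the event that every open
layer contains fewer than $b:=8\ell^2m$ of the $2N$ extremes. Fix $S$ and sort
the extremes. If $A$ fails, some run of $b$ consecutive extremes contains no
extreme of a chosen square. A run involves at least $b/2$ squares, so
\[
  \Pr[A\text{ fails}\mid S]\le 2Ne^{-bm/(2N)}\le2\ell n^2e^{-4\ell}\le1/2 .
\]

\emph{Regions.} The \emph{search} for an open layer $J$ goes down the tree level
by level and starts by examining the root. To examine a square is to query its
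list. Among the squares examined at a level, the search keeps those with an
extreme in $J$ and, on each diagonal, the first two that span $J$. It then
examines the children of the kept squares. Let $U_J$ be the union of the kept
cells. On $A$, a search keeps at most $b+4\ell m\le12\ell^2m$ squares, and we
abandon the round if it ever keeps more. Thus a search costs $O(\ell^2mK)$
queries, and on $A$ we have $|U_J|\le u:=12\ell^2mw^2$.

Lemma~\ref{lem:region} still holds, with the two other points taken from the
lists queried by the search for $J$. Indeed, if $x\notin U_J$, consider the
highest square containing $x$ that was not kept. This square was examined, and
the same proof applies to it.

\emph{The round.} In Step~2, also run the search for the layer containing the
value of the random point, if that layer is open. In Step~3, run the search for
$J$ before selecting points, and use the new $u$. On $A$, the proof of
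Lemma~\ref{lem:round} applies unchanged, and now $ku=O(\ell^2n^2)$.

Let $X$ be the number of points not bracketed by $S$. Given $S$ and $\cJ$,
Lemma~\ref{lem:bracket} shows that the expectation of $G$ is at least
$|M|-X-\eps n^2/12$. As $G\ge0$ and $\Pr[A\mid S]\ge1/2$ for every $S$,
\[
  \E[G\cdot\mathbf 1_A]\ge\tfrac12\,\E\bigl[|M|-X-\eps n^2/12\bigr]
  \ge\eps n^2/12 .
\]
So a round succeeds with probability $\Omega(\eps/\ell^2)$. Its expected cost is
$O(\ell^2mK+\ell^2K\sqrt u)=O(\ell^3Kn^{2/3})$. Running $O(\ell^2/\eps)$ rounds,
with the same stopping rule as before, takes $O(\eps^{-2}n^{2/3}\log^7n)$
queries.
\end{proof}

\section{Lower bounds for \texorpdfstring{$(1,3,2)$}{(1,3,2)}-freeness testers}
\label{sec:lb}

We follow~\cite{NRRS19,CNPV25} in hiding a search for a common element of two
monotone arrays, and~\cite{CNPV25} in permuting along antichains. We permute both
arrays. The distribution written in~\cite[Appendix~C]{CNPV25} for the adaptive
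bound permutes only one, and then a value read from that array reveals the
position of its partner.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $n$ be large and $h=\lfloor n/4\rfloor$. Independently and uniformly, choose
$\sigma\in[h]$ and, for each integer $s$ with $|s|\le2h$, permutations
$\alpha_s,\beta_s$ of $[h]$. Define $f$ as follows.
\begin{itemize}
\item Tile $L=[2h]^2$ with the dominoes $\{(2i-1,y),(2i,y)\}$. Such a domino has
\emph{class} $s=i+y-h$ and \emph{label} $\lambda=hs+\alpha_s(i)$. Its left point
has value $-\lambda-\frac13$ and its right point has value $-\lambda+\frac13$.
\item Let $R$ consist of the points $(2h+\sigma+j,\,4h+1-s-j)$ with $s,j\in[h]$.
Such a point has class $s$, label $\lambda=hs+\beta_s(j)$, and value $-\lambda$.
\item Every other point has value $-n^2$, which is less than all the values
above.
\end{itemize}
Every point of $L$ precedes every point of $R$. Each class $s\in[h]$ has $h$
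dominoes and $h$ points of $R$, with the same set of labels. A domino and the
point of $R$ with its label form an appearance. These $h^2\ge n^2/17$ appearances
are disjoint, so $f$ is $\eps$-far.

There are no other appearances. Along a chain, the class increases from one
domino to another and decreases within $R$. So $f$ decreases between different
dominoes and increases within $R$. In an appearance $(p,q,r)$, both $q$ and $r$
have values above $-n^2$, so they lie in $L\cup R$. If $q\in R$, then $r\in R$,
contradicting $f(r)<f(q)$. Hence $p,q\in L$, and they form a domino. The only
value strictly between theirs belongs to the point of $R$ with the same label.

A one-sided error tester can reject only after querying an appearance. Otherwise,
by Lemma~\ref{lem:extend}, some $\pi$-free function gives the same answers. So,
with probability at least $2/3$, the tester must see one label in both $L$ and
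$R$. Suppose that it makes $Q<h$ queries, and fix its coins.

For an adaptive tester, fix $\sigma$ too. A query to a new domino or a new point
of $R$, of class $s\in[h]$, returns a label that is uniform among the labels of
class $s$ not yet seen on that side. There are at least $h-Q$ of these, and at
most $Q$ have been seen on the other side. Thus $Q^2/(h-Q)\ge2/3$, and
$Q=\Omega(\sqrt n)$.

For a nonadaptive tester, fix queries $x\in L$ and $x'\notin L$. At most one
value of $\sigma$ makes $x'$ a point of $R$ in the class of $x$. Given that
value, their labels agree with probability $1/h$. Thus $Q^2/h^2\ge2/3$, and
$Q=\Omega(n)$.
\end{proof}

\end{document}
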